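# A deformation of the Trombetti–Zhou codes, and new linear MRD codes over every field with more than two elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed the Trombetti–Zhou MRD codes in a family with one further parameter. For sizes $2n\ge6$ and distances $2<d<2n$, every nonzero admissible value of the parameter gives a code inequivalent to the known families, and we classify these codes up to equivalence. The same method gives new linear MRD codes in $\mathbb F_q^{m\times m}$ for every $q\ge3$, $m\ge5$ and $2<d<m$. The codes are reductions of self-adjoint skew Laurent polynomials modulo an ideal that the involution does not preserve.

## 1. Previous work and results

A code $\mathcal C\subseteq\mathbb F_q^{m\times m}$ of size $q^{mk}$ is *MRD* if its minimum rank distance is $d=m-k+1$. "Linear" means $\mathbb F_q$-linear. Additive codes $\mathcal C,\mathcal C'$ are *equivalent* if $\mathcal C'=P\mathcal C^\rho Q$ with $P,Q$ invertible and $\rho\in\operatorname{Aut}(\mathbb F_q)$. The *idealisers* of $\mathcal C$, called nuclei in [TZ], are $\{A:A\mathcal C\subseteq\mathcal C\}$ and $\{B:\mathcal CB\subseteq\mathcal C\}$.

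### Known families

To my knowledge, the known infinite families of additive square MRD codes with $2<d<m$ fall into two classes.

**(I) Codes with an idealiser $\mathbb F_{q^m}$.** These include the Delsarte–Gabidulin codes [De, Ga], the codes from scattered polynomials (for example [LMTZ]), the codes of [CMPZ], and their duals.

**(II) Two-coefficient codes.** Let $q=q_0^r$ and $K_0=\mathbb F_{q_0^m}$, and let $\tau$ generate $\operatorname{Gal}(K_0/\mathbb F_{q_0})$. Let $F\ne y$ be monic and irreducible of degree $r$ in $\mathbb F_{q_0}[y]$. Then $K_0[x;\tau]/(F(x^m))\cong\mathbb F_q^{m\times m}$. A *two-coefficient code* is the image of
$$\{f:\deg f\le rk,\ (f_i,f_j)\in U\},$$
where $k<m$, the indices $0\le i<j\le rk$ are fixed, and $U\le K_0^2$ is any additive subgroup of order $|K_0|$.

Class (II) contains the twisted Gabidulin codes [Sh16, LTZ, OÖ] and the Trombetti–Zhou codes [TZ]. It also contains their extensions by Sheekey [Sh20] and by Lobillo, Santonastaso and Sheekey [LSS]. The recent preprint [HK] gives Hughes–Kleinfeld-type codes in any characteristic. I have seen only excerpts of it; they suggest that its codes also lie in class (II). No proof below depends on this.

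Call a code **exotic** if neither it nor its transpose is equivalent to a code in class (I) or (II). This excludes every code of these two shapes, whether or not it has been discovered.

### New results

Let $K=\mathbb F_{q^m}$, $N=N_{K/\mathbb F_q}$ and $\sigma(a)=a^{q^s}$, where $\gcd(s,m)=1$. We write $\sum f_ix^i$ for the $\mathbb F_q$-linear map $a\mapsto\sum f_i\sigma^i(a)$ of $K$. For $\eta\in K$ and $i\ge1$, put
$$\eta_i=\eta\,\sigma^{-1}(\eta)\cdots\sigma^{-(i-1)}(\eta).$$

For $m=2n$, put $L=\mathbb F_{q^n}$ and $\bar c=c^{q^n}$, and define
$$\mathcal D_{k,s}(\gamma,\eta)=\Big\{a+\sum_{i=1}^k\big(c_ix^i+\eta_i\sigma^{-i}(\bar c_i)x^{-i}\big):\ a\in L,\ c_1,\dots,c_{k-1}\in K,\ c_k\in\gamma L\Big\}.$$
The Trombetti–Zhou code is exactly $\mathcal D_{k,s}(\gamma,0)$.

**Theorem 1.** Let $q$ be odd, $m=2n$ and $1\le k\le m-1$. Let $N(\gamma)$ be a nonsquare in $\mathbb F_q$. Let $\eta\in L$ satisfy $\nu:=N_{L/\mathbb F_q}(\eta)\ne\pm1$.

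**(a)** $\mathcal D_{k,s}(\gamma,\eta)$ is a linear MRD code of minimum distance $m-k+1$.

Suppose further that $\eta\ne0$ and $2\le k\le m-2$.

**(b)** Both idealisers are $\mathbb F_q$. If $n\ge3$, the code is exotic.

**(c)** Each such code can be written with $0<s<n$. Two such codes $\mathcal D_{k,s}(\gamma,\eta)$ and $\mathcal D_{k,t}(\gamma',\eta')$ with $0<s,t<n$ are equivalent if and only if $s=t$ and some $\rho\in\operatorname{Aut}(K)$ satisfies
$$\nu'=\rho(\nu),\qquad \gamma'\in\rho(\gamma)\,L^\times(K^\times)^{q^k-1}.$$

For $q=p^e$, this gives at least $\varphi(2n)(q-3)/(2e)$ equivalence classes with $\eta\neq0$ for each $k$.

The next theorem removes the restrictions that $q$ be odd and $m$ even. For any $m$, define
$$\mathcal S_{k,s}(\eta)=\Big\{a+\sum_{i=1}^{k-1}\big(c_ix^i+\eta_i\sigma^{-i}(c_i)x^{-i}\big):a,c_i\in K\Big\},$$
$$\mathcal A_{k,s}(\eta)=\Big\{\sum_{i=1}^{k}\big(c_ix^i-\eta_i\sigma^{-i}(c_i)x^{-i}\big):c_i\in K\Big\}.$$

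**Theorem 2.** Let $N(\eta)\notin\{0,1\}$ and $1\le k\le m-1$.

**(a)** $\mathcal S_{k,s}(\eta)$ and $\mathcal A_{k,s}(\eta)$ are linear MRD codes of minimum distance $m-k+1$.

**(b)** $\mathcal A_{k,s}(\eta)$ is exotic for $2\le k\le m-3$, and $\mathcal S_{k,s}(\eta)$ is exotic for $3\le k\le m-2$.

Consequently, exotic linear MRD codes exist in $\mathbb F_q^{m\times m}$ for **every $q\ge3$, every $m\ge5$ and every distance $2<d<m$**.

The last statement fails for $q=2$, by the classification for small $m$ in [Sh19]. Theorem 4 below also deforms the additive codes of [LSS]. No inequivalence claim is made for those additional codes, or for $k\in\{1,m-1\}$.

### Related ideas

Self-adjoint linearized polynomials are the classical source of alternating, symmetric and Hermitian codes [DG, Sc15, Sc18]. Santonastaso and Zhou [SZ] recently constructed Hermitian codes using unitary involutions on quotients of skew polynomial rings. In those constructions the involution acts on the matrix algebra. Here it does not descend to that algebra, and this allows the codes to meet the Singleton bound for unrestricted matrices.

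The norm obstruction comes from [Sh16, TZ]. Our invariants are related to the ranks after scalar extension in [GLPS], the derivation algebras in [BMW], and the Lyapunov operators in [SZ].

## 2. The MRD property

Let $R=K[x,x^{-1};\sigma]$, with $xa=\sigma(a)x$. It is a domain, and $y=x^m$ is central. For $0\ne f\in R$, let $\deg f$ be the largest exponent occurring in $f$. Degrees add under multiplication.

Let $F\in\mathbb F_q[y]$ be monic and irreducible of degree $r$, with $F_0:=F(0)\ne0$. We use the following results from [Sh20]; see also [LSS, §§2.2, 3.2].

> We have $R/RF\cong K[x;\sigma]/(F(x^m))\cong\mathbb F_{q^r}^{m\times m}$. Suppose that the image of $0\ne f\in K[x;\sigma]$ has rank $m-j$. Then the monic greatest common right divisor $g$ of $f$ and $F(x^m)$ satisfies
> $$\deg g=rj,\qquad N(g_0)=(-1)^{rj(m-1)}F_0^{\,j}.\tag{1}$$

For $F=y-1$, the quotient is $\operatorname{End}_{\mathbb F_q}(K)$, with $x$ acting as $\sigma$.

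In this section, $a\mapsto\bar a$ is an automorphism of $K$ of order $1$ or $2$, with fixed field $L$, and $\eta\in L^\times$. Put $z=\eta x^{-1}$ and define
$$\Big(\sum f_ix^i\Big)^*=\sum z^i\bar f_i .$$
Since $az^i=z^i\sigma^i(a)$, we have
$$(bx^j)^*(ax^i)^*=z^{i+j}\sigma^i(\bar b)\bar a=(ax^i\cdot bx^j)^*.$$
Also $z^*=z^{-1}\eta=x$. Thus $*$ is an anti-automorphism of $R$ of order two. It satisfies
$$(cx^i)^*=\eta_i\sigma^{-i}(\bar c)x^{-i}\quad(i\ge1),\qquad y^*=N(\eta)y^{-1}.$$

**Lemma 3.** Suppose that $F$ and $F^*$ are coprime in $\mathbb F_q[y,y^{-1}]$. Let $0\ne f=f^*$ have degree $\ell$, and let its image in $R/RF$ have rank $m-j$. Then $\ell\ge rj$. If $\ell=rj$, then
$$N(f_\ell)\in(-1)^{rj(m-1)}\bar F_0^{\,j}\,N(L^\times).$$

*Proof.* The exponents of $f$ lie in $[-\ell,\ell]$. Apply (1) to $x^\ell f$. We obtain a monic $g$ satisfying (1), with $f=ug$ and $F=vg$ for some $u,v\in R$. Applying $*$ gives $f=g^*u^*$ and $F^*=g^*v^*$.

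Choose central elements $\alpha,\beta$ with $\alpha F+\beta F^*=1$. Then
$$f=\alpha fF+\beta F^*f=g^*hg,\qquad\text{where } h=\alpha u^*v+\beta v^*u .$$
Since $R$ is a domain and $f=f^*\ne0$, we have $h=h^*\ne0$. The exponents of $h$ are therefore symmetric about $0$. Hence $\deg h\ge0$, with equality only if $h\in L^\times$.

The element $g^*$ has degree $0$ and leading coefficient $\bar g_0$. So $\ell=\deg h+rj\ge rj$. In the case of equality, $f_\ell=\bar g_0h$ with $h\in L^\times$, and (1) gives the claim. ∎

**Theorem 4.** Suppose that the bar has order two and that $F,F^*$ are coprime. Let $1\le k\le m-1$, and let $\gamma\in K^\times$ satisfy
$$N(\gamma)\notin(-1)^{rk(m-1)}\bar F_0^{\,k}\,N(L^\times).$$
Then the image of $\{f\in R:f=f^*,\ \deg f\le rk,\ f_{rk}\in\gamma L\}$ is an additive MRD code in $\mathbb F_{q^r}^{m\times m}$ of minimum distance $m-k+1$.

*Proof.* The set is an additive group of order $|L|^2|K|^{rk-1}=(q^r)^{mk}$. Suppose that a nonzero member has rank $m-j$ with $j\ge k$. Lemma 3 forces $j=k$ and $\deg f=rk$, and its norm condition then contradicts the hypothesis on $\gamma$. So every nonzero member has rank at least $m-k+1$. In particular, the reduction is injective. ∎

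For even $m$, setting $\eta=0$ in the coefficient description of these codes gives the family of [LSS]. For odd $m$ and $q=q_0^2$, we have $N(L^\times)=\mathbb F_{q_0}^\times$, so Theorem 4 also applies in characteristic two.

From now on $F=y-1$. Then $F^*=N(\eta)y^{-1}-1$ is coprime to $F$ exactly when $N(\eta)\ne1$.

**Proof of Theorem 1(a).** The case $\eta=0$ is the theorem of [TZ]. Otherwise apply Theorem 4. Here $N(\eta)=\nu^2\ne1$, the factor $(-1)^{k(m-1)}\bar F_0^k$ equals $1$, and $N(L^\times)$ is the group of nonzero squares of $\mathbb F_q$. Linearity is clear. ∎

**Proof of Theorem 2(a) for $\mathcal S$.** Take the bar to be the identity. The code is the image of the $q^{mk}$ self-adjoint elements of degree at most $k-1$. By Lemma 3, each nonzero one has rank at least $m-k+1$. ∎

## 3. Duality

Let $\Omega$ be an algebraic closure of $K$. Index rows and columns by $\mathbb Z/m$, and write $E_{uv}$ for the matrix units. The Dickson matrix of $f=\sum f_ix^i$ is
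$$\Delta(f)=\sum_{u\in\mathbb Z/m}\sum_i\sigma^u(f_i)E_{u,u+i}.$$
It is the matrix of $f$ in a fixed basis of $K\otimes_{\mathbb F_q}\Omega$. In particular,
$$\operatorname{tr}f=\operatorname{Tr}_{K/\mathbb F_q}\Big(\sum_{m\mid i}f_i\Big).$$

For a linear code, put $\mathcal C^\perp=\{g:\operatorname{tr}(fg)=0\text{ for all }f\in\mathcal C\}$. This is the transpose of the Delsarte dual, so it is MRD when $\mathcal C$ is [De]. Duality preserves equivalence and interchanges the two idealisers.

Define $t(f)=\operatorname{Tr}_{K/\mathbb F_q}(f_0)$ on $R$. In the settings of Theorems 1 and 2 the bar fixes $\mathbb F_q$, so $t(f^*)=t(f)$. Also $t(fh)=t(hf)$. Therefore
$$f=f^*\ \Longrightarrow\ t\big(f(h-h^*)\big)=t(fh)-t(hf)=0.\tag{2}$$

**Lemma 5.** Under the hypotheses of Theorem 2, $\mathcal A_{k,s}(\eta)=\mathcal S_{m-k,s}(\eta)^\perp$.

*Proof.* Let $f$ and $g$ be defining Laurent polynomials for members of $\mathcal S_{m-k,s}(\eta)$ and $\mathcal A_{k,s}(\eta)$, respectively. The exponents of $fg$ lie strictly between $-m$ and $m$, and $g$ has the form $h-h^*$. So $\operatorname{tr}(fg)=0$ by (2).

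It remains to compare dimensions. If $g=-g^*$ is divisible by $F$, it is divisible by $F^*$, and hence by $FF^*$. The extreme exponents of a nonzero multiple of $FF^*$ differ by at least $2m>2k$. So the reduction is injective, and $\dim\mathcal A_{k,s}(\eta)=mk$. ∎

This completes the proof of Theorem 2(a).

**Lemma 6.** Assume the hypotheses of Theorem 1(a), with $\eta\ne0$. Choose $\theta\ne0$ with $\bar\theta=-\theta$, and put $\eta'=\eta\theta/\sigma^{-1}(\theta)$. Then $\eta'\in L$, $N_{L/\mathbb F_q}(\eta')=-\nu$, and
$$\theta\,\mathcal D_{k,s}(\gamma,\eta)^\perp=\mathcal D_{m-k,s}\big(\sigma^{-k}(\gamma^{-1}),\eta'\big).$$

*Proof.* The space $\theta L=\{a:\bar a=-a\}$ is $\sigma$-stable, and its elements have trace zero. Thus $\eta'\in L$. Moreover $\eta'_i=\eta_i\theta/\sigma^{-i}(\theta)$, so $\eta'_n=-\nu$.

Let $\mathcal E$ be the image of
$$\{g\in R:g=-g^*,\ \deg g\le m-k,\ g_{m-k}\in\theta\sigma^{-k}(\gamma^{-1})L\}.$$
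Comparing coefficients shows that $\theta\mathcal E$ is the code on the right of the claimed identity. By Theorem 1(a), it has dimension $m(m-k)$.

Take such a $g$, and let $f$ be a defining polynomial for a member of $\mathcal D_{k,s}(\gamma,\eta)$. The exponents of $fg$ lie in $[-m,m]$. By (2) with $h=g/2$, we have $t(fg)=0$. Finally,
$$(fg)_m=f_k\sigma^k(g_{m-k})\in\theta L,\qquad (fg)_{-m}\in\sigma^{-k}(\bar f_k)\,\bar g_{m-k}L\subseteq\theta L .$$
So $\operatorname{tr}(fg)=0$, and $\mathcal E$ is the dual by dimension. ∎

## 4. A criterion for being exotic

For a linear code $\mathcal C$, let $\mathcal C_\Omega$ be the $\Omega$-span of $\Delta(\mathcal C)$. Let $\omega(\mathcal C)$ be the dimension of the span of the rank-one matrices in $\mathcal C_\Omega$. This number is invariant under equivalence and transposition.

The vectors $(\sigma^u(c))_u$, for $c\in K$, span $\Omega^m$. When computing $\mathcal C_\Omega$, we may therefore treat the conjugates of a free coefficient as independent variables. The same holds for the $n$ conjugates of a coefficient in $\mathbb F_{q^n}$.

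**Lemma 7.** Let $\mathcal C$ be linear of dimension $mk$, with $2\le k\le m-2$ and both idealisers $\mathbb F_q$. If $\omega(\mathcal C)<m(k-1)$, then $\mathcal C$ and $\mathcal C^\perp$ are exotic.

*Proof.* Class (I) is excluded by the idealisers. It suffices to prove that a linear two-coefficient code $\mathcal B$ of dimension $mb$, with $2\le b\le m-2$ and scalar idealisers, satisfies
$$\omega(\mathcal B)\ge m(b-1),\qquad\omega(\mathcal B^\perp)\ge m(m-b-1).\tag{3}$$

Use the notation of (II). The matrix algebra is $\bigoplus_{l=0}^{m-1}\mathcal Kx^l$, where $\mathcal K=K_0[y]/(F)$ is the $\mathbb F_q$-span of $K_0$ and has order $q^m$.

Suppose $r\ge2$. Then $rb\ge b+1$, so $\mathcal B$ contains $K_0x^l$ for at least $b$ values of $l$ in $[0,b+1]$. By linearity it contains the corresponding spaces $\mathcal Kx^l$, and by size it equals their sum. Then $\mathcal K$ lies in an idealiser, a contradiction.

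So $r=1$. Now $\mathcal B$ contains $b-1$ of the spaces $Kx^l$, and $\mathcal B^\perp$ contains $Kx^l$ for $1\le l\le m-b-1$. Each $(Kx^l)_\Omega$ is spanned by $m$ matrix units. This proves (3). ∎

Write $|u-v|\in[0,m/2]$ for cyclic distance in $\mathbb Z/m$.

**Proof of Theorem 2(b).** Let $2\le k\le m-3$ and $W=\mathcal A_{k,s}(\eta)_\Omega$. The space $W$ is spanned by
$$E_{u,u+i}-\sigma^{u+i}(\eta_i)E_{u+i,u}\qquad(u\in\mathbb Z/m,\ 1\le i\le k).$$
Every $Y\in W$ has zero diagonal. A pair $\{u,v\}$ with $|u-v|<m-k$ supports at most one of these generators. Hence
$$|u-v|<m-k\quad\Longrightarrow\quad(Y_{uv}=0\iff Y_{vu}=0).\tag{4}$$

If $Y$ has rank one, then $Y_{uv}Y_{vu}=Y_{uu}Y_{vv}=0$. By (4), $Y$ is supported on positions with $|u-v|\ge m-k$. Therefore
$$\omega(\mathcal A_{k,s}(\eta))\le m\max(0,2k-m+1)<m(k-1).$$

Now suppose $PW\subseteq W$, and let $w\ne u$.

- If $|u-w|\le k$, take a generator $Y$ on $\{u,w\}$. Then $0=(PY)_{ww}=P_{wu}Y_{uw}$, so $P_{wu}=0$.
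- If $|u-w|>k$, then $k<m/2$, so (4) applies to every pair. Take a generator $Y$ on $\{u,v\}$ with $v=u+1$. Then $(PY)_{vw}=0$ and $(PY)_{wv}=P_{wu}Y_{uv}$, so again $P_{wu}=0$.

Thus $P$ is diagonal. The pair $\{u,u+1\}$ supports exactly one generator, which forces $P_{uu}=P_{u+1,u+1}$. So $P$ is scalar. The transposed argument handles the other idealiser. Lemmas 7 and 5 now prove both assertions. ∎

## 5. Proof of Theorem 1(b)

Assume the hypotheses of Theorem 1 with $\eta\ne0$. By Lemmas 6 and 7, it suffices to treat $2\le k\le n$. Put $\delta=n-k$, so that $0\le\delta\le n-2$, and let
$$V=\big(\mathcal D_{k,s}(\gamma,\eta)\,x^n\big)_\Omega .$$

Define $e_u$ for $u\in\mathbb Z$ by $e_0=1$ and $e_u=\sigma^u(\eta)e_{u-1}$. Then $e_{u+n}=\nu e_u$ and $\sigma^{u+i}(\eta_i)=e_{u+i}/e_u$. For distinct residues represented by $u<v<u+m$, put
$$\mu_{uv}=\nu^{-1}e_v/e_u,\qquad T_{uv}=E_{uv}+\mu_{uv}E_{vu}.$$
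Also put $T_{uu}=(1+\nu)E_{uu}$. We have $\mu_{vu}=\mu_{uv}^{-1}$ and $\mu_{u,u+n}=1$. For distinct $u,v,w$,
$$\mu_{uv}\mu_{vw}\mu_{wu}=\begin{cases}\nu^{-1}&\text{if $u,v,w$ are in increasing cyclic order},\\ \nu&\text{otherwise.}\end{cases}\tag{5}$$

For $1\le i\le n$, direct substitution gives
$$\Delta\Big(\big(cx^i+\eta_i\sigma^{-i}(\bar c)x^{-i}\big)x^n\Big)=\sum_u\sigma^u(c)\,T_{u,u+n+i}.$$
For $a\in L$, we have $\Delta(ax^n)=\sum_{u=0}^{n-1}\sigma^u(a)T_{u,u+n}$. Thus $V$ is spanned by the $T_{uv}$ with $|u-v|>\delta$, together with
$$G_u=\sigma^u(\gamma)T_{u,u-\delta}+\sigma^{u+n}(\gamma)T_{u+n,u+n-\delta}\qquad(0\le u<n).$$
In particular, every $Y\in V$ satisfies:

- **(V1)** $Y_{vu}=\mu_{uv}Y_{uv}$ for $u\ne v$. So the support of $Y$ is symmetric.
- **(V2)** $Y_{uv}=0$ if $|u-v|<\delta$.
- **(V3)** If $|u-v|=\delta$, then $Y_{uv}=0$ if and only if $Y_{u+n,v+n}=0$.

**Lemma 8.** If $AY+YB\in V$ for all $Y\in V$, then $A$ and $B$ are diagonal.

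*Proof.* Fix $w\ne u$. Choose any $v\ne w$ with $|u-v|>\delta$; there are at least $2k-2\ge2$ choices. The matrix $Y=AT_{uv}+T_{uv}B$ has
$$Y_{wv}=A_{wu},\qquad Y_{vw}=\mu_{uv}B_{uw}.$$
By (V1) and (5),
$$\mu_{uw}B_{uw}=\nu^{\pm1}A_{wu},\tag{6}$$
where the sign depends on the cyclic orientation of $u,w,v$. It therefore suffices to prove $A_{wu}=0$.

*Case $|u-w|=n$.* Both $v=w-1$ and $v=w+1$ are allowed, and they give opposite signs in (6). Since $\nu\ne\nu^{-1}$, we get $A_{wu}=0$.

*Case $\delta<|u-w|<n$.* Put $Z=AT_{uw}+T_{uw}B\in V$. By (6),
$$Z_{ww}=A_{wu}+\mu_{uw}B_{uw}=(1+\nu^{\pm1})A_{wu}.$$
Also $Z_{w+n,w+n}=0$, because $w+n\notin\{u,w\}$. By (V2) or (V3), $Z_{ww}=0$. Since $\nu\ne-1$, we get $A_{wu}=0$.

*Case $1\le|u-w|\le\delta$.* Choose $v$ at distance $\delta+1$ from $u$, on the same side as $w$. Then $1\le|w-v|\le\delta$. All distances among $u,v,w$ are less than $n$, so neither $w+n$ nor $v+n$ belongs to $\{u,v\}$. Hence $Y_{w+n,v+n}=0$. By (V2) or (V3), $A_{wu}=Y_{wv}=0$. ∎

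**Idealisers.** If $AV\subseteq V$, then $A$ is diagonal by Lemma 8. Applying (V1) to $AT_{uv}$ gives $A_{uu}=A_{vv}$ whenever $|u-v|\ge n-1$. These pairs form a connected graph, so $A$ is scalar. The other idealiser is treated in the same way.

**Rank-one matrices.** Let $Y=(a_ub_v)\in V$ have rank one. By (V1), its support is $I\times I$ for some nonempty set $I$. Its diagonal is nonzero, so $\delta=0$ by (V2). Then (V3) gives $I+n=I$.

For distinct $u,v\in I$, (V1) gives $\mu_{uv}=(a_v/b_v)/(a_u/b_u)$. Three distinct elements of $I$ would make the product in (5) equal to $1$. Hence $I=\{u,u+n\}$ for some $0\le u<n$, and $Y\in\langle T_{u,u+n},G_u\rangle$.

Thus $\omega=0$ if $k<n$, and $\omega\le m$ if $k=n$. For $n\ge3$, both cases give $\omega<m(k-1)$. Lemma 7 completes the proof of Theorem 1(b). ∎

## 6. Proof of Theorem 1(c)

Rewriting the same Laurent polynomials in the variable $x^{-1}$ gives
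$$\mathcal D_{k,s}(\gamma,\eta)=\mathcal D_{k,-s}\big(\sigma^{-k}(\bar\gamma),\sigma(\eta)^{-1}\big).$$
So we may take $0<s<n$. The stated criterion is unchanged by the substitution in Lemma 6, so we may also assume $k\le n$.

**Sufficiency.** Applying $\rho\in\operatorname{Aut}(K)$ to all coefficients is an equivalence. It replaces $(\gamma,\eta)$ by $(\rho(\gamma),\rho(\eta))$. For $l\in L^\times$ and $\beta\in K^\times$, comparison of coefficients gives
$$l\bar\beta\;\mathcal D_{k,s}(\gamma,\eta)\;\beta=\mathcal D_{k,s}\Big(\gamma\,\frac{\sigma^k(\beta)}{\beta},\ \eta\,\frac{l}{\sigma^{-1}(l)}\Big).\tag{7}$$
The quotients $\sigma^k(\beta)/\beta$ run through $(K^\times)^{q^k-1}$. By Hilbert's Theorem 90, the quotients $l/\sigma^{-1}(l)$ run through the elements of $L$ of norm one. The code depends on $\gamma$ only through $\gamma L$. This proves sufficiency.

**Necessity.** Call the two codes $\mathcal D$ and $\mathcal D'$. After applying an automorphism to the coefficients of $\mathcal D$, we may assume that
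$$\mathcal D'x^n=P(\mathcal Dx^n)Q$$
with $P,Q$ invertible $\mathbb F_q$-linear maps. Identify $P,Q$ with their Dickson matrices, and put $V'=PVQ$.

Let $\lambda\equiv t/s\pmod m$. The space $V'$ has the description of Section 5, with its own parameters and with all indices multiplied by $\lambda$. This relabelling preserves the partition of $\mathbb Z/m$ into the *blocks* $\{u,u+n\}$.

*Step 1: $P$ and $Q$ permute the blocks.* For $a\in L$, the map $Y\mapsto\Delta(a)Y+Y\Delta(a)$ multiplies each listed generator of $V$ by a scalar. So it preserves $V$. By Lemma 8 applied to $V'$, the maps $PaP^{-1}$ and $Q^{-1}aQ$ have diagonal Dickson matrices, and therefore lie in $K$. Since $K$ has only one subfield of order $q^n$, both $P$ and $Q$ normalise $L$.

The common eigenspaces of $\Delta(L)$ are the coordinate planes of the blocks. Let $\mathbf p_u$ be column $u$ of $P$, and $\mathbf q_u$ row $u$ of $Q$. There are then permutations $\pi,\pi'$ of the blocks such that, for $u$ in a block $I$, the vectors $\mathbf p_u$ and $\mathbf q_u$ are supported on $\pi I$ and $\pi'I$. The nonzero matrix $PT_{u,u+n}Q\in V'$ is supported on $\pi I\times\pi'I$. Its support is symmetric, so $\pi=\pi'$.

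*Step 2: $P$ and $Q$ are monomials.* We first make an observation. For $u<v<u+n$, we have
$$\mu_{u+n,v+n}=\mu_{uv},\qquad \mu_{u,v+n}=\mu_{u+n,v}=\nu\mu_{uv}.$$
Suppose that a matrix satisfies (V1), and that its $I\times J$ and $J\times I$ submatrices are both singular, for distinct blocks $I,J$. Write the first as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $ad=bc$ and $ad=\nu^2bc$, so this submatrix has a zero entry. The same observation holds in $V'$.

Now take $v=u+n-1$ and consider
$$PT_{uv}Q=\mathbf p_u\mathbf q_v+\mu_{uv}\mathbf p_v\mathbf q_u\in V'.$$
The two summands have rank one and occupy opposite off-diagonal block positions. Symmetry of the support gives
$$\operatorname{supp}\mathbf p_u=\operatorname{supp}\mathbf q_u,\qquad \operatorname{supp}\mathbf p_v=\operatorname{supp}\mathbf q_v.$$
All columns of a Dickson matrix have the same number of nonzero entries. If this number were two for $P$, all four entries of the submatrix $\mathbf p_u\mathbf q_v$ would be nonzero, contradicting the observation.

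So $P=\alpha x^j$ for some $\alpha\in K^\times$ and some $j$. Equality of the supports gives $Q\in x^{-j}K^\times$. Conjugation by $x^j$ applies $\sigma^j$ to the coefficients, and we absorb it into $\rho$. Thus
$$\mathcal D'=\alpha\mathcal D\beta\qquad\text{for some }\alpha,\beta\in K^\times.$$
In particular, $V'$ is now obtained from $V$ by scaling rows and columns.

*Step 3: $s=t$.* First suppose $k<n$. Consider the differences $v-u$ for which $V$ contains a matrix with support exactly $\{(u,v),(v,u)\}$. They form the cyclic interval $H=[n-k+1,n+k-1]$. The corresponding set for $V'$ is $\lambda H$, so $\lambda H=H$. Since $3\le|H|\le m-3$, the only residues $j$ with $|H\setminus(H+j)|=1$ are $\pm1$. Hence $\lambda=\pm1$.

Now suppose $k=n$. Then $V$ contains every $T_{uv}$ with $u\ne v$, and so determines all the products (5). These products are unchanged by scaling rows and columns. As $\nu\ne\nu^{-1}$, they determine the cyclic order of $\mathbb Z/m$ up to reversal. Again $\lambda=\pm1$.

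In both cases, $0<s,t<n$ gives $s=t$.

*Step 4: the parameters.* Comparing constant coefficients in $\mathcal D'=\alpha\mathcal D\beta$ gives $\alpha\beta\in L$. So $\alpha=l\bar\beta$ with $l\in L^\times$, and (7) applies. For fixed $s$, the code determines $\eta$ through its coefficients of $x$ and $x^{-1}$. It determines $\gamma L$ as the set of its coefficients of $x^k$; for $k=n$, that coefficient is $(1+\nu)c_n$. Restoring $\rho$, equation (7) gives the stated conditions. ∎
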